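# Casimir energy of a string with arbitrary density and tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vacuum energy of a string with bounded measurable density and tension is considered, the infinite uniform string being subtracted. The subtracted energy density is shown to be absolutely integrable over position and frequency if and only if an explicit three-point integral of the impedance is finite. The two quantities are comparable uniformly in the cutoff. The criterion forces the impedance to vary by jumps alone, but it admits infinitely many jumps, even of infinite total size. A decreasing sequence $r_j$ occurs as the sequence of jump sizes exactly when $\sum j r_j^2<\infty$. For all strings obeying the criterion, subtraction, exponential cutoff and zeta regularization give the same energy.

## I. Introduction

The vacuum energy of a field depends on the medium in which the field propagates. In an inhomogeneous medium it is not evident that removing the contribution of a uniform infinite medium leaves a finite answer. The string is the simplest system in which this question can be posed for an arbitrary inhomogeneity.

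Composite strings with a common velocity of sound were introduced by Brevik and Nielsen [1]; for the present state of that model see Ref. [2]. Hadasz, Lambiase and Nesterenko [3] treated two pieces with different velocities. They obtained a finite energy by subtracting the infinite uniform string, and showed that for a uniform string this agrees with zeta regularization. A string of finitely many pieces is a quantum graph, and its vacuum energy is now covered by the general theory [4]. Special self-similar stacks of infinitely many plates have also been studied [5].

Smooth inhomogeneities behave differently. Amore [6] found divergences in the energy of strings of variable density. In planar dielectrics the Lifshitz stress is infinite inside a graded region [7]. It is not cured by passing to the limit of many thin layers, impedance-matched media being an exception [8]. Further subtractions have been proposed for smooth profiles [9]. These works assume piecewise smooth coefficients or a special geometry. To our knowledge no necessary and sufficient condition for convergence has been given for a general profile.

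Here such a condition is obtained for the string, with no regularity assumed. Section II introduces the reflection amplitudes and bounds them. In Sect. III we prove the criterion (Theorem 1) and extend the energy formula of Ref. [3] to all strings satisfying it. Section IV describes these strings and determines which sequences of jumps they can have (Theorem 2). The scope of the results is discussed in the Conclusion (Sect. V). The Appendix proves the equivalence with the zeta function and exponential cutoff methods.

Several ideas come from analysis. Products of adjacent increments were used by Chentsov to control discontinuous paths [10], and integral forms of his condition appear in Ref. [11]. Integral conditions that force a function to be constant are surveyed by Brezis [12]. Two-sided estimates of another spectral quantity, the Szegő entropy, by the oscillation of the coefficients of a string are due to Bessonov and Denisov [13].

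## II. Classical dynamics of the string

We consider one transverse component, obeying $\rho X_{tt}=(TX_x)_x$ on a finite interval. For $D-2$ components all energies are multiplied by $D-2$. The functions $\rho$ and $T$ are measurable and lie between two positive constants. Each end carries a Dirichlet (D) or a Neumann (N) condition.

Introduce the travel time and the impedance,
$$
\tau=\int_0^x\sqrt{\rho/T}\,dx'\in[0,\alpha],\qquad Z=\sqrt{\rho T}=e^{2u(\tau)} .
$$
Let $u_{\min}\le u\le u_{\max}$ and $K=u_{\max}-u_{\min}$. Unless otherwise stated, $C$ denotes positive constants that depend only on $K$.

In Ref. [3] one has $T=1$ and $Z=1/v$. The parameter $\delta v$ used there is the hyperbolic tangent of the jump of $u$.

### A. Frequency equation

At imaginary frequency $\omega=iy$ the equation of motion is $(ZX')'=y^2ZX$, where the prime denotes $d/d\tau$. Let $X_-$ and $X_+$ satisfy the left and the right boundary condition, and put $\Pi_\pm=\mp ZX_\pm'/y$. At its own end the pair $(X_\pm,\Pi_\pm)$ is normalized to $(0,1)$ for D and to $(1,0)$ for N. For $y>0$ all four functions are positive in $(0,\alpha)$.

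The Wronskian $f(y)=X_-\Pi_++\Pi_-X_+$ does not depend on $\tau$. It is entire of exponential type, odd for DD and NN, and even for DN and ND. Its nonzero roots are simple and equal $\pm i\omega_n$, where $\omega_n>0$ are the eigenfrequencies. By Hadamard's theorem,
$$
\Phi(y)\equiv\frac{d\ln f}{dy}-\alpha=\frac{\kappa}{y}+\sum_n\frac{2y}{y^2+\omega_n^2}-\alpha ,\tag{2.1}
$$
with $\kappa=1$ for DD and NN, and $\kappa=0$ otherwise. The min-max principle gives $\omega_n\ge n/(C\alpha)$.

Define the input impedances $e^{2w_\pm}=\Pi_\pm/X_\pm$ and the reflection amplitudes
$$
R_\pm(\tau,y)=\tanh\,[w_\pm(\tau,y)-u(\tau)] .
$$
The functions $w_\pm$ are locally Lipschitz in $(0,\alpha)$ and satisfy
$$
w_\pm'=\pm y\sinh 2(w_\pm-u).\tag{2.2}
$$
Differentiating the system $X_-'=y\Pi_-/Z$, $\Pi_-'=yZX_-$ with respect to $y$ and varying the constants, we find
$$
\frac{d\ln f}{dy}=\frac1f\int_0^\alpha\Big(ZX_-X_++\frac{\Pi_-\Pi_+}{Z}\Big)d\tau
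=\int_0^\alpha\frac{1+R_+R_-}{1-R_+R_-}\,d\tau .\tag{2.3}
$$

### B. Bounds on the reflection amplitudes

Fix a constant $u_0\in[u_{\min},u_{\max}]$, and put $R=\tanh(w_+-u_0)$ and $\varphi=u-u_0$. Then $R(\alpha)=+1$ for D and $R(\alpha)=-1$ for N. Equation (2.2) becomes
$$
R'=y\,[\,2R\cosh2\varphi-(1+R^2)\sinh2\varphi\,].\tag{2.4}
$$
With $p(t)=2y\int_\tau^t\cosh2\varphi\ge2y(t-\tau)$, integration gives
$$
R(\tau)=R(\alpha)e^{-p(\alpha)}+y\int_\tau^\alpha(1+R^2)\sinh 2\varphi\;e^{-p(t)}dt .\tag{2.5}
$$

It is convenient to treat the ends as jumps of unit size. We therefore set
$$
\Delta(s,t)=\begin{cases}|u(t)-u(s)|,& s,t\in[0,\alpha],\\ 1,&\text{otherwise.}\end{cases}
$$
Taking $u_0=u(\tau)$ in (2.5) yields
$$
|R_+(\tau,y)|\le Cy\int_\tau^\infty e^{-2y(t-\tau)}\Delta(\tau,t)\,dt .\tag{2.6}
$$
Taking $u_0=u_{\max}$, and then $u_0=u_{\min}$, fixes the sign of the integral in (2.5). This gives
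$$
|w_+-u|\le K+\operatorname{artanh}e^{-2y(\alpha-\tau)} .\tag{2.7}
$$
Equation (2.4) also shows that $|R'|\le2e^{2K}y$, whence
$$
|R_+(\tau,y)|\ge1-2e^{2K}y(\alpha-\tau).\tag{2.8}
$$

The mirror images of (2.5)–(2.8) hold for $w_-$ and $R_-$. By (2.7), $1-|R_+|\ge e^{-2K}\tanh y(\alpha-\tau)$. Every point is at distance at least $\alpha/2$ from one of the ends, so
$$
e^{-2K}\tanh(\alpha y/2)\le1-R_+R_-\le2 .\tag{2.9}
$$

## III. Ground state energy and the criterion for its convergence

The Euclidean Green function is $G=X_-(\tau_<)X_+(\tau_>)/(yf)$. The vacuum energy per unit $\tau$ and unit $y>0$ is the coincidence limit of $Z(\partial_\tau\partial_{\tau'}-y^2)G/2\pi$. It equals $-y/2\pi$ times the last integrand in (2.3).

For an infinite uniform string $R_\pm=0$. Subtracting its contribution leaves the one-dimensional Lifshitz density (compare Ref. [14]),
$$
\varepsilon(\tau,y)=-\frac y\pi\,\frac{R_+R_-}{1-R_+R_-} .\tag{3.1}
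$$
By (2.3), the energy with a frequency cutoff $\Lambda$ is
$$
E(\Lambda)=\int_0^\Lambda dy\int_0^\alpha d\tau\,\varepsilon=-\frac1{2\pi}\int_0^\Lambda y\,\Phi(y)\,dy .\tag{3.2}
$$
For two pieces this is the subtraction of Ref. [3].

We say that the Casimir energy *converges absolutely* if
$$
A(\Lambda)=\int_0^\Lambda dy\int_0^\alpha d\tau\,|\varepsilon(\tau,y)|
$$
is finite at $\Lambda=\infty$. This is the condition for the answer to be independent of a regulator that may vary with position as well as frequency. If it holds, all weights $0\le\chi(\tau,y)\le1$ tending to $1$ give the same limit, by dominated convergence. If it fails, the energy can be made arbitrarily large in modulus by retaining, above any given frequency, only the contributions of one sign.

The quantity with which $A$ will be compared is
$$
J(\Lambda)=\int_0^\alpha d\tau\int_{-\infty}^\tau ds\int_\tau^\infty dt\;
\frac{\Delta(s,\tau)\,\Delta(\tau,t)}{(t-s+1/\Lambda)^4},\qquad J=J(\infty).\tag{3.3}
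$$

**Theorem 1.** *For each of the four boundary conditions and all $1/\alpha\le\Lambda\le\infty$,*
$$
C^{-1}J(\Lambda)\le A(\Lambda)\le C\,J(\Lambda).\tag{3.4}
$$
*In particular, the Casimir energy converges absolutely if and only if $J<\infty$.*

The proof occupies the next three subsections. By monotone convergence we may take $\Lambda$ finite.

### A. Upper bound

The region $s<0$, $t>\alpha$ in (3.3) gives $J(\Lambda)\ge1/(24\alpha)$. By (2.9), the frequencies $y\le1/\alpha$ contribute at most $C/\alpha$ to $A$. For $y\ge1/\alpha$, Eqs. (2.6) and (2.9) give
$$
|\varepsilon(\tau,y)|\le Cy^3\iint_{s<\tau<t}e^{-2y(t-s)}\Delta(s,\tau)\Delta(\tau,t)\,ds\,dt .
$$
Since $\int_0^\Lambda y^3e^{-2y\ell}dy\le C(\ell+1/\Lambda)^{-4}$, the right inequality in (3.4) follows.

### B. Comparison of two frequencies

The converse is harder. Each amplitude averages increments of both signs, and at a given frequency the product $R_+R_-$ can vanish on an interval where $u$ oscillates. We overcome this by using the frequencies $y$ and $2y$ together. In the following lemma $w_{\pm1}$ and $w_{\pm2}$ stand for $w_\pm$ at these two frequencies.

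**Lemma.** *Let $Q>0$, $\lambda=4\cosh2Q$ and $0<\theta\le1/(8\lambda)$. Let $W$ be a closed interval of length $h$, and put $y=\theta/h$. Suppose that on $W$, for $c=\pm1,\pm2$,*
$$
w_c'=cy\sinh2d_c,\qquad d_c=w_c-u,\qquad|d_c|\le Q .
$$
*Then, with a constant depending only on $Q$ and $\theta$,*
$$
\iiint\limits_{s<\tau<t\ \text{in}\ W}|u(\tau)-u(s)|\,|u(t)-u(\tau)|\,ds\,d\tau\,dt
\le Ch^2\int_W\big(|d_1d_{-1}|+|d_2d_{-2}|\big)d\tau .\tag{3.5}
$$

*Proof.* For $k=1,2$ put
$$
g_k=w_k-w_{-k}=d_k-d_{-k},\qquad q_k=\min_W|g_k|,\qquad m_k=\min(|d_k|,|d_{-k}|).
$$
Let $q=\min(q_1,q_2)$ and $m=m_1+m_2$. Let $\bar m$ be the mean of $m$ over $W$, and put $M(s,t)=m(s)+m(t)+\bar m$. Since $|g_k|m_k\le2|d_kd_{-k}|$ and $m_k^2\le|d_kd_{-k}|$,
$$
qm+m^2\le4\big(|d_1d_{-1}|+|d_2d_{-2}|\big).\tag{3.6}
$$

We have $|w_c'|\le\lambda y|d_c|$ and $|d_{\pm k}|\le|g_k|+m_k$. Hence the oscillation of $w_{\pm k}$ on $W$ is at most $(\max|g_k|+\bar m)/8$. It follows that $\max|g_k|\le q_k+(\max|g_k|+\bar m)/4$, and so
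$$
\max_W|g_k|\le\frac{4q_k+\bar m}{3},\qquad \operatorname{osc}_W w_{\pm k}\le\frac{q_k+\bar m}6 .\tag{3.7}
$$
From now on $k$ is an index with $q_k=q$, and $l$ is the other index. Writing $u=w_k-d_k$, we obtain for all $s,t\in W$
$$
|u(t)-u(s)|\le3q+M(s,t).\tag{3.8}
$$

Give each point two labels, $a\in\{k,-k\}$ and $b\in\{l,-l\}$, such that $|d_a|=m_k$ and $|d_b|=m_l$ there. Ties are resolved by the positive sign. We claim that if $s<t$ carry the same label $a$, then
$$
|u(t)-u(s)|+\frac1h\int_s^t|u(\tau)-u(s)|\,d\tau\le CM(s,t).\tag{3.9}
$$
By (3.8), this holds whenever $q\le2M(s,t)$. There are two cases.

*The labels $b$ differ.* The function $w_{b(s)}$ is within $m(s)$ of $w_a$ at $s$, and $w_{b(t)}$ is within $m(t)$ of $w_a$ at $t$. By (3.7),
$$
q_l\le|w_{b(s)}(t)-w_{b(t)}(t)|\le m(s)+m(t)+\tfrac13(q_l+\bar m).
$$
Thus $q\le q_l\le\frac32M(s,t)$, and (3.9) holds.

*The labels $b$ coincide.* We may assume $q>0$. The difference $\psi=w_a-w_b=d_a-d_b$ satisfies $|\psi(s)|\le m(s)$ and $|\psi(t)|\le m(t)$. It also satisfies
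$$
\psi'=(a-b)\,y\sinh2d_a+y\beta\psi,\qquad|\beta|\le\lambda ,
$$
where $\beta\psi=b(\sinh2d_a-\sinh2d_b)$. The integrating factor $I(\tau)=\exp(-y\int_s^\tau\beta)$ lies between $1/2$ and $2$, and $|a-b|\ge1$. Therefore
$$
y\Big|\int_s^tI\sinh2d_a\,d\tau\Big|\le m(s)+2m(t).
$$

Because $q>0$, the continuous function $d_a-d_{-a}$ has a fixed sign $\sigma$ on $W$. Wherever $\sigma d_a<0$ we have $\sigma d_{-a}<\sigma d_a<0$, so that $|d_a|=m_k$. Consequently $|\sinh2d_a|\le\sigma\sinh2d_a+\lambda m$ throughout $W$, and
$$
y\int_s^t|d_a|\,d\tau\le y\int_s^tI\,|\sinh2d_a|\,d\tau\le m(s)+2m(t)+2\lambda\theta\bar m\le2M(s,t).
$$
For $s\le\tau\le t$ this gives
$$
|u(\tau)-u(s)|\le|d_a(\tau)|+m(s)+2\lambda M(s,t).
$$
Setting $\tau=t$, and separately integrating over $\tau$, proves (3.9).

Now let $s<\tau<t$, and put $M_3=M(s,t)+m(\tau)$. Two of the three points share the label $a$. If $\tau$ is one of them, (3.8) and (3.9) bound the integrand of (3.5) by $CM_3(q+M_3)$. If $s$ and $t$ share the label, (3.8) bounds the integrand by
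$$
|u(\tau)-u(s)|\,[\,3q+M(s,t)\,]+(3q+M_3)\,m(\tau).
$$
By (3.9), the integral of the first term over $\tau\in(s,t)$ is at most $ChM(s,t)[q+M(s,t)]$.

The left side of (3.5) is therefore at most
$$
C\iiint_{W^3}M_3(q+M_3)\le Ch^2\int_W(qm+m^2).
$$
Equation (3.6) completes the proof. ∎

### C. Lower bound

Choose
$$
\gamma=\tfrac18e^{-2K},\qquad Q=K+\operatorname{artanh}e^{-2\gamma},\qquad\theta=\min\big(\gamma,\,1/(8\lambda)\big),
$$
with $\lambda$ as in the Lemma. By (2.9), $|\varepsilon|\ge y|R_+R_-|/2\pi$. By (2.8), $|R_\pm|\ge1/2$ on the whole string when $y\le2\gamma/\alpha$. Hence
$$
A(\Lambda)\ge1/(C\alpha).\tag{3.10}
$$

For $W=[\xi,\xi+h]$, let $j(\xi,h)$ be the integral of $\Delta(s,\tau)\Delta(\tau,t)$ over $s<\tau<t$ in $W$, with $\tau\in[0,\alpha]$. A pair $s<t$ lies in $W$ for a set of $\xi$ of measure $(h-t+s)_+$. Moreover,
$$
\int_{1/\Lambda}^\infty h^{-6}(h-\ell)_+\,dh\ge\frac{1}{128\,(\ell+1/\Lambda)^4}.
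$$
Thus
$$
J(\Lambda)\le128\int_{1/\Lambda}^\infty\frac{dh}{h^6}\int j(\xi,h)\,d\xi .\tag{3.11}
$$
For $h>\theta\alpha$ we use $j\le Ch^2\alpha$, with $\xi$ confined to an interval of length $h+\alpha$. These windows contribute at most $C/\alpha$.

For $h\le\theta\alpha$ put $y=\theta/h\ge1/\alpha$ and $V=W\cap[0,\alpha]$. We show that
$$
j(\xi,h)\le Ch^2\int_V\big(|R_+R_-|(\tau,y)+|R_+R_-|(\tau,2y)\big)d\tau .\tag{3.12}
$$

If $W\subset[\gamma/y,\alpha-\gamma/y]$, then (2.7) gives $|d_c|\le Q$ for all four functions. Hence $|d_c|\le C|\tanh d_c|$, and (3.12) follows from the Lemma.

If $W$ contains a point to the left of $\gamma/y$, then $V\subset[0,2\gamma/y]\subset[0,\alpha/4]$. On $V$ we have $|R_-|\ge1/2$ by (2.8) and $|d_1|\le Q$ by (2.7). For $\tau,t\in V$,
$$
|u(t)-u(\tau)|\le|d_1(t)|+|d_1(\tau)|+\lambda y\int_V|d_1| .
$$
Together with $\Delta(s,\tau)\le C$, this gives $j\le Ch^2\int_V|d_1|\le Ch^2\int_V|R_+R_-|$. The right end is treated symmetrically, so (3.12) is proved.

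Integration of (3.12) over $\xi$ produces one more factor of $h$. In (3.11) we then use $|dh|/h^3=y\,dy/\theta^2$ and $2y\le2\theta\Lambda\le\Lambda$. The result is $J(\Lambda)\le C/\alpha+CA(\Lambda)$. With (3.10), this proves Theorem 1. ∎

### D. The energy formula

Let $J<\infty$. Then $\int_0^\infty y|\Phi|\,dy<\infty$, so $f(y)e^{-\alpha y}$ has a finite positive limit as $y\to\infty$. Define
$$
H(y)=\frac{f(y)e^{-\alpha y}}{\lim_{z\to\infty}f(z)e^{-\alpha z}},\qquad\text{so that}\qquad\ln H(y)=-\int_y^\infty\Phi .
$$
Applying Fubini's theorem to (3.2), we arrive at
$$
E_{\rm C}\equiv E(\infty)=\frac1{2\pi}\int_0^\infty\ln H(y)\,dy,\qquad|E_{\rm C}|\le CJ .\tag{3.13}
$$

As a check, take $T=1$, two pieces with travel times $\tau_1,\tau_2$, and DD conditions. Then
$$
f=v_1\sinh y\tau_1\cosh y\tau_2+v_2\cosh y\tau_1\sinh y\tau_2,
$$
and
$$
H=1-e^{-2\alpha y}+2\,\delta v\,e^{-\alpha y}\sinh y(\tau_1-\tau_2).
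$$
This is the function found in Ref. [3].

## IV. Strings with absolutely convergent energy

### A. Monotone impedance

Let $u$ be nondecreasing, with a Neumann condition at $0$ and a Dirichlet condition at $\alpha$. Equation (2.5) and its mirror image give $R_+>0>R_-$. Hence $\varepsilon>0$ and $E(\Lambda)=A(\Lambda)$, so Theorem 1 applies to the total energy itself.

Let $\nu$ be the measure $du$ with unit masses added at $0$ and $\alpha$. For almost all arguments in (3.3), $\Delta(s,t)$ is comparable to $\nu((s,t))$. The integrations over $s,\tau,t$ are then elementary, and
$$
E(\Lambda)\asymp\iint_{x<x'}\frac{x'-x}{(x'-x+1/\Lambda)^2}\,d\nu(x)\,d\nu(x').\tag{4.1}
$$
Here $\asymp$ denotes two-sided bounds with constants depending on $K$.

The energy is thus finite exactly when $\iint_{x<x'}d\nu\,d\nu/(x'-x)$ is finite. For a nonconstant $C^1$ profile it grows like $\ln\Lambda$. For the Cantor staircase it grows like $\Lambda^{1-\ln2/\ln3}$.

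### B. General impedance

Without monotonicity the admissible strings form a larger class.

**Theorem 2.** *(i) Let $J<\infty$. After a change on a null set, $u$ has one-sided limits everywhere. Up to an additive constant, it is a uniform limit of finite sums of its own jumps. In particular, it is constant on every interval where it is continuous. The moduli $r_1\ge r_2\ge\dots$ of its jumps satisfy*
$$
\sum_j j\,r_j^2\le C\alpha J .\tag{4.2}
$$
*(ii) Conversely, every nonincreasing positive sequence with $\sum jr_j^2<\infty$ is the sequence of jump moduli of a string with $J<\infty$.*

For example, $r_j=1/[j\ln(j+1)]$ is possible, although $u$ then has infinite variation. No choice of positions and signs makes $r_j=1/j$ possible.

The proof of (i) combines the chaining argument of Ref. [10] with adaptive approximation by step functions. Its last step is modeled on Kahane's theorem on such approximation (see Ref. [15]). Since $u$ is only measurable, the sampling points are chosen at random.

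*Proof of (i).* Extend $u$ to the real line by the constant $u_{\min}$, and put
$$
P(s,\tau,t)=|u(\tau)-u(s)|\,|u(t)-u(\tau)| .
$$
Then $\iiint_{s<\tau<t}P\,(t-s)^{-4}\le CJ$.

**Step 1: a tree of intervals.** Choose the ends of a root interval independently and uniformly in $(-\alpha,-\alpha/2)$ and $(3\alpha/2,2\alpha)$. Split each interval $G=[s_G,t_G]$ at a uniform point $\tau_G$ of its middle third, and continue indefinitely. The end points so obtained will be called nodes.

Write $\ell=t-s$. If one generation has expected density $F(s,t)$, the next has density
$$
\mathcal TF(s,t)=\int_{3\ell/2}^{3\ell}\frac{3}{\ell'}\,[F(s,s+\ell')+F(t-\ell',t)]\,d\ell' .
$$
Direct integration gives $\mathcal T\ell^{-2}=\ell^{-2}$. For $F_*=36\,\ell^{-2}\mathbf 1_{\ell\le3\alpha}$ we therefore have $\mathcal TF_*\le F_*\mathbf 1_{\ell\le2\alpha}$.

The root density $F_0$ is at most $4/\alpha^2$ and is supported in $2\alpha<\ell<3\alpha$. Hence $F_0+\mathcal TF_*\le F_*$, and by induction $\sum_n\mathcal T^nF_0\le F_*$. Taking expectations, we see that some tree satisfies
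$$
\sum_G\Big[\frac{P(s_G,\tau_G,t_G)}{|G|}+\frac1{|G|^2}\int_GP(s_G,\tau,t_G)\,d\tau\Big]\le CJ .\tag{4.3}
$$
We fix such a tree.

**Step 2: one step per interval.** Let $b(G)$ be the smaller of $|u(\tau_G)-u(s_G)|$ and $|u(t_G)-u(\tau_G)|$. By (4.3), $\sum b(G)^2/|G|\le CJ$.

Let $B(G)$ be the supremum of $\sum b(G')$ over chains of distinct nested intervals $G'\subseteq G$. Lengths along a chain decrease geometrically, so the Cauchy–Schwarz inequality gives
$$
B(G)^2\le C|G|^{1/2}\sum_{G'\subseteq G}b(G')^2|G'|^{-1/2}.
$$
Since $\sum_{G\supseteq G'}|G|^{-1/2}\le C|G'|^{-1/2}$, we obtain
$$
\sum_G B(G)^2/|G|\le CJ .\tag{4.4}
$$

Send each splitting point $\tau_{G'}$ to an end of $G'$ at which the increment equals $b(G')$. Iterate until an end of $G$ is reached. Performed generation by generation, this map is nondecreasing, and it changes $u$ by at most $B(G)$. On the nodes of $G$, therefore, $u$ is within $B(G)$ of a function with at most one step.

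**Step 3: approximation.** For $n\ge0$ put
$$
\delta_n^2=2^{-n}\sum_{|G|\le2^{-n}\alpha}B(G)^2 .
$$
By (4.4),
$$
\sum_n4^n\delta_n^2\le C\alpha J .\tag{4.5}
$$

Starting from the root, split $G$ whenever $|G|>2^{-n}\alpha$ or $B(G)>\delta_n$. At most $9\cdot2^n$ intervals meet the first condition, and at most $2^n$ others meet the second. By Step 2 there is a step function $S_n$ with at most $20\cdot2^n$ pieces that is within $\delta_n$ of $u$ at all nodes.

The nodes are dense and $\delta_n\to0$. Hence the right limit $\hat u$ of $u$ along the nodes exists. It is right continuous, has left limits, and is within $\delta_n$ of the right-continuous version of $S_n$.

By the second term of (4.3), for almost every $\tau$ we have $P(s_G,\tau,t_G)\to0$ as $G$ shrinks to $\tau$. Outside a countable set, both $u(s_G)$ and $u(t_G)$ tend to $\hat u(\tau)$. Thus $u=\hat u$ almost everywhere.

**Step 4: the jumps.** Away from the break points of $S_n$, the jumps of $\hat u$ do not exceed $2\delta_n$. So $r_j\le2\delta_n$ for $j\ge20\cdot2^n$. Together with (4.5), $r_j\le K$ and $\alpha J\ge1/24$, this gives (4.2).

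On each piece of $S_n$ the function $\hat u$ changes by at most $2\delta_n$. Hence $\hat u(t)-\hat u(s)$ differs by at most $40\cdot2^n\delta_n$ from the sum of the jumps of $\hat u$ at the break points in $(s,t]$. By (4.5) this error tends to zero, uniformly in $s$ and $t$. ∎

*Proof of (ii).* Take $\alpha=1$. In this proof the constants are absolute. Choose points $\tau_j\in(0,1)$ successively, so that
$$
\min(\tau_j,1-\tau_j)\ge\frac1{8\sqrt j},\qquad|\tau_j-\tau_i|\ge\frac1{8\sqrt{ij}}\quad(i<j).
$$
This is possible because the excluded set has length at most $3/4$ at every step.

Assign to level $n\ge0$ the points with $2^n\le j<2^{n+1}$, and put $a_n=r_{2^n}$. Assign the two ends to level $-1$, with $a_{-1}=1$. Distinct points of levels $n$ and $n'$ are separated by at least $\ell_{nn'}=2^{-(n+n')/2}/16$. The numbers $\eta_n=2^na_n$ are square summable, because $\sum jr_j^2<\infty$.

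Let $u_n$ start from zero and jump by $\pm r_j$ at the points of level $n$. Going from left to right, choose each sign opposite to that of the current value, so that $|u_n|\le a_n$. The series $u=\sum_{n\ge0}u_n$ converges uniformly and has exactly the prescribed jumps.

Almost everywhere in (3.3), each factor $\Delta$ is at most $2\sum a_n$, the sum running over the levels that have a point between its arguments. Consider the triples for which $(s,\tau)$ contains a given point $x$ of level $n$ and $(\tau,t)$ contains a point of level $n'\ge n$. The integral of $(t-s)^{-4}$ over them is at most
$$
\int_{x+\ell_{nn'}}^\infty dt\,(t-x)\int_{-\infty}^x\frac{ds}{(t-s)^4}=\frac1{3\ell_{nn'}} .
$$
The mirror configurations give the same bound, and level $n$ has at most $2^{n+2}$ points. Hence
$$
J\le C\sum_{n\le n'}\frac{2^na_na_{n'}}{\ell_{nn'}}\le C\sum_{n\le n'}\eta_n\eta_{n'}2^{-(n'-n)/2}\le C\sum_n\eta_n^2<\infty .\qquad∎
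$$

## V. Conclusion

Among strings with bounded measurable coefficients, subtraction of the infinite uniform string gives an absolutely convergent energy precisely when $J<\infty$. The two-piece formula of Ref. [3] then holds in the form (3.13). The criterion is the same for all four boundary conditions. Every continuous nonconstant impedance violates it, however smooth or rough, while suitable infinite families of junctions satisfy it.

The criterion concerns absolute convergence. For the monotone strings of Sect. IV A it is also necessary for the total energy to be finite. In general, however, the total may be finite through cancellation.

An example is Borg's string [16], with $T=1$ and $\rho=(1+x)^{-4}$, for which $Z=(1-\tau)^2$. The function $(1-\tau)X$ obeys the equation of a uniform string, so the DD energy is $-\pi/(24\alpha)$. By Theorem 2 its density is nevertheless not absolutely integrable, and this value can be changed by a position-dependent regulator. We have not classified such cancellations.

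## Appendix: Zeta function and exponential cutoff

Let $J<\infty$, so that $\int_0^\infty y|\Phi|\,dy<\infty$. Put $\zeta(s)=\sum\omega_n^{-s}$ and
$$
S(y)=\sum_n\frac{2y}{y^2+\omega_n^2},
$$
which is $O(y)$ at the origin. For $1<\operatorname{Re}s<2$, termwise integration gives
$$
\zeta(s)=\frac1\pi\sin\frac{\pi s}2\int_0^\infty y^{-s}S(y)\,dy .
$$
We insert (2.1) in the part $y>1$ and obtain
$$
\zeta(s)=\frac1\pi\sin\frac{\pi s}2\Big[\int_0^1y^{-s}S\,dy+\int_1^\infty y^{-s}\Phi\,dy+\frac\alpha{s-1}-\frac\kappa s\Big].\tag{A1}
$$
This continues $\zeta$ to $\operatorname{Re}s>-1$, with a single pole at $s=1$. The continuation extends continuously to the line $\operatorname{Re}s=-1$.

For $\operatorname{Re}s<0$ the last two terms in the bracket equal $\int_0^1y^{-s}(\kappa/y-\alpha)\,dy$. Therefore
$$
\zeta(s)=\frac1\pi\sin\frac{\pi s}2\int_0^\infty y^{-s}\Phi(y)\,dy,\qquad-1\le\operatorname{Re}s<0 ,
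$$
and comparison with (3.2) gives
$$
\tfrac12\lim_{s\downarrow-1}\zeta(s)=E_{\rm C}.\tag{A2}
$$
No continuation beyond $\operatorname{Re}s=-1$ is needed, and none is claimed.

For the exponential cutoff, consider the even integrable function
$$
|y|\,\Phi(|y|)=\kappa+\sum_n\frac{2y^2}{y^2+\omega_n^2}-\alpha|y| .
$$
The partial sums are bounded by a multiple of $y^2$, so the series may be Fourier transformed termwise as a tempered distribution. On the half-line $t>0$, the $n$th term has transform $-2\pi\omega_ne^{-t\omega_n}$, the function $|y|$ has transform $-2/t^2$, and the constant contributes nothing. Hence
$$
\frac12\sum_n\omega_ne^{-t\omega_n}-\frac\alpha{2\pi t^2}=-\frac1{2\pi}\int_0^\infty y\,\Phi(y)\cos(ty)\,dy .\tag{A3}
$$
Both sides are continuous for $t>0$, so the identity holds pointwise. By dominated convergence the right side tends to $E_{\rm C}$ as $t\to0$.

The equivalence shown in Ref. [3] for the uniform string therefore holds for every string whose Casimir energy converges absolutely.
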